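# A short proof of the Lundow–Markström inequalities for chromatic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Ge, Gong, Ning, Ouyang and Tay proved that, on the negative real axis, the logarithmic derivative of the chromatic polynomial of a graph lies between that of any chordal spanning subgraph and that of the complete graph. This settled a conjecture of Lundow and Markström. The difficult half is the comparison with the complete graph, which they obtained by counting acyclic orientations. We show that, once one nonnegative term is added, this inequality follows from a single deletion–contraction induction. The resulting proof takes half a page and gives a stronger bound.

## 1. Introduction

Let $P(G,x)=\sum_{i=1}^n(-1)^{n-i}a_ix^i$ be the chromatic polynomial of a simple graph $G$ of order $n$. By Whitney's theorem [7], $a_i$ counts the broken-cycle-free spanning subgraphs of $G$ with $n-i$ edges. The mean size of a broken-cycle-free spanning subgraph is therefore

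$$
\epsilon(G)=\frac{\sum_i(n-i)a_i}{\sum_i a_i}=n+\epsilon(G,-1),
\qquad\text{where}\qquad
\epsilon(G,x)=\frac{P'(G,x)}{P(G,x)}.
$$

Lundow and Markström [5] conjectured that

$$
\epsilon(T_n)<\epsilon(G)<\epsilon(K_n)
$$

for every connected graph $G$ of order $n$ that is neither a tree nor complete. Here $T_n$ is any tree of order $n$; all such trees have chromatic polynomial $x(x-1)^{n-1}$.

Dong, Ge, Gong, Ning, Ouyang and Tay proved a stronger statement. Recall that a graph is *chordal* if it has no induced cycle of length at least four.

**Theorem 1** ([2, Theorems 4 and 2]). *Let $G$ be a simple graph of order $n$, and let $x<0$ be real.*

*(a) If $G$ is not complete, then $\epsilon(G,x)<\epsilon(K_n,x)$.*

*(b) If $Q$ is a chordal proper spanning subgraph of $G$, then $\epsilon(Q,x)<\epsilon(G,x)$.*

The conjecture follows by taking $x=-1$ and letting $Q$ be a spanning tree.

### The previous proof

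To my knowledge, the proof in [2] is the only one in the literature. The recent papers [6, 8] quote the result and study higher derivatives of $\log|P(G,x)|$.

In [2], part (b) is proved by deletion–contraction, while part (a) takes three stages.

1. Recurrences at a vertex and an averaging argument reduce it to an inequality between $P(G,x)$ and $\sum_u P(G-u,x)$.
2. The coefficients in that inequality are expanded over ordered vertex partitions, using the Greene–Zaslavsky interpretation [4] by acyclic orientations with a unique source.
3. The expansions are compared by deleting sinks. Strictness comes from a lemma that includes a case analysis on the connectivity of $G$.

### What is new

We replace all three stages by one induction, which proves the following strengthening of (a). For distinct vertices $u,v$, let $G_{uv}$ be obtained from $G$ by identifying $u$ with $v$.

**Theorem 2.** *For every simple graph $G$ of order $n$, every vertex $v$, and every real $x<0$,*

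$$
\epsilon(K_n,x)-\epsilon(G,x)\ \ge\ \frac1{n-1-x}\sum_{\substack{u\ne v\\ uv\notin E(G)}}\left|\frac{P(G_{uv},x)}{P(G,x)}\right|.
$$

Each summand is positive, by (F3) below. If $G$ is not complete, we can choose $v$ so that the sum is nonempty, and Theorem 1(a) follows.

The new idea is the sum on the right, which is what allows the induction to close. The proof, in Section 3, uses no interpretation of the coefficients, no orientations and no auxiliary inequality. Section 4 proves (b); there the induction is that of [2], shortened by stating it for a ratio. Sections 2–4 form a complete proof of Theorem 1.

## 2. Notation

Graphs may now have loops and parallel edges unless they are called simple. In forming $G_{uv}$ we keep every edge, so edges between $u$ and $v$ become loops. For a non-loop edge $e=uv$, the contraction $G/e$ is $(G-e)_{uv}$.

Throughout, $t>0$ is real and primes denote derivatives in $t$. For a graph $G$ of order $n$, put

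$$
f_G=(-1)^nP(G,-t),\qquad h_n=\frac1t+\frac1{t+1}+\dots+\frac1{t+n-1}.
$$

We use three textbook facts (see [3]).

* **(F1)** If $e$ is not a loop, then $f_G=f_{G-e}+f_{G/e}$.
* **(F2)** If $G$ is loopless and $v$ has exactly $d$ neighbours, which are pairwise adjacent, then $f_G=(t+d)f_{G-v}$. In particular, $f_G=tf_{G-v}$ if $v$ is isolated.
* **(F3)** If $G$ has a loop, then $f_G=0$. Otherwise $f_G>0$. Replacing parallel edges by a single edge does not change $f_G$.

The positivity in (F3) follows from (F1) by induction, since the edgeless graph has $f_G=t^n$. By (F2), $f_{K_n}=t(t+1)\cdots(t+n-1)$. Hence, for loopless $G$,

$$
\epsilon(G,-t)=-\frac{f_G'}{f_G},\qquad \epsilon(K_n,-t)=-h_n. \tag{1}
$$

## 3. Comparison with the complete graph

For a graph $G$ of order $n\ge1$ with a chosen root $v$, put

$$
s_G=\sum_{u\ne v}f_{G_{uv}}\ \ge 0 .
$$

A neighbour $u$ of $v$ contributes $0$, because $G_{uv}$ then has a loop. So, by (1), Theorem 2 follows on dividing the next inequality by $f_G$:

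$$
f_G'\ \ge\ h_nf_G+\frac{s_G}{t+n-1}. \tag{2}
$$

**Proof of (2).** We prove it for all rooted graphs, by induction on $|V(G)|+|E(G)|$. If $G$ has a loop, both sides are $0$. If $G=K_1$, both sides are $1$. So let $G$ be loopless with $n\ge2$. Write $m=t+n-1$, so that $m>1$ and $h_n=h_{n-1}+1/m$.

*Case 1: the root $v$ is isolated.* Let $H=G-v$. Then $f_G=tf_H$ and $s_G=(n-1)f_H$, so $f_H=(f_G+s_G)/m$. The induction hypothesis for $H$, with any root, gives $f_H'\ge h_{n-1}f_H$. Therefore

$$
f_G'=tf_H'+f_H\ \ge\ h_{n-1}f_G+\frac{f_G+s_G}{m}=h_nf_G+\frac{s_G}{m}.
$$

*Case 2: there is an edge $e=vw$.* Root $G-e$ at $v$, and root $G/e$ at the merged vertex, which we also call $v$. For $u\notin\{v,w\}$, the edge $e$ is not a loop of $G_{uv}$, so (F1) gives

$$
f_{G_{uv}}=f_{(G-e)_{uv}}+f_{(G/e)_{uv}}.
$$

The remaining vertex $u=w$ contributes $0$ to $s_G$ and $f_{G/e}$ to $s_{G-e}$, and has no term in $s_{G/e}$. Summing over $u$, we get

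$$
s_G=s_{G-e}+s_{G/e}-f_{G/e}. \tag{3}
$$

By the induction hypothesis, and since $s_{G/e}\ge0$,

$$
\begin{aligned}
f_{G-e}'&\ \ge\ h_nf_{G-e}+\frac{s_{G-e}}{m},\\[4pt]
f_{G/e}'&\ \ge\ h_{n-1}f_{G/e}+\frac{s_{G/e}}{m-1}\ \ge\ h_nf_{G/e}+\frac{s_{G/e}-f_{G/e}}{m}.
\end{aligned}
$$

Adding these two lines and using (F1) and (3) gives (2). ∎

This proves Theorem 2, and with it Theorem 1(a).

**Remark (why the extra term helps).** A direct induction on $f_G'\ge h_nf_G$ loses $f_{G/e}/m$ at each contraction, because $G/e$ supplies only $h_{n-1}$ in place of $h_n$. However, deleting $e=vw$ makes $w$ a new non-neighbour of the root (if $G$ is simple). Its contribution to $s_{G-e}/m$ is exactly the missing $f_{G/e}/m$.

**Remark (sharpness).** Equality holds in Theorem 2 whenever $G-v$ is complete. If $v$ has degree $d$, then $f_G=(t+d)f_{K_{n-1}}$ and $s_G=(n-1-d)f_{K_{n-1}}$. At $x=-t$, both sides of Theorem 2 equal

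$$
\frac{n-1-d}{(t+d)(t+n-1)}.
$$

## 4. Comparison with a chordal subgraph

We use Dirac's classical theorem [1]: *every chordal graph with at least one vertex has a vertex whose neighbours are pairwise adjacent.* For trees, which suffice for the original conjecture, a leaf is such a vertex.

**Proof of Theorem 1(b).** By (1), it suffices to prove the following. If $Q$ is a chordal spanning subgraph of a simple graph $G$, then

$$
(f_G/f_Q)'\le0,\quad\text{with strict inequality if } G\ne Q.
$$

We use induction on $|V(G)|+|E(G)|$. The case $G=Q$ is trivial, so assume $G\ne Q$; in particular $n\ge2$. Choose a vertex $v$ whose neighbours in $Q$ are pairwise adjacent in $Q$, and let $d$ be its degree in $Q$. Then $Q-v$ is chordal and $f_Q=(t+d)f_{Q-v}$.

If every edge of $G$ at $v$ belongs to $Q$, then (F2) also gives $f_G=(t+d)f_{G-v}$. Thus $f_G/f_Q=f_{G-v}/f_{Q-v}$. Since $G-v\ne Q-v$, we are done by induction.

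Otherwise, take an edge $e=vw$ of $G$ that is not in $Q$. By (F1),

$$
\frac{f_G}{f_Q}=\frac{f_{G-e}}{f_Q}+\frac1{t+d}\cdot\frac{f_{G/e}}{f_{Q-v}}.
$$

Here $Q$ is a spanning subgraph of $G-e$. Also, $Q-v$ is a spanning subgraph of $G/e$, where we call the merged vertex $w$ and replace parallel edges by single edges. By induction, the positive functions $f_{G-e}/f_Q$ and $f_{G/e}/f_{Q-v}$ have nonpositive derivatives. The positive function $1/(t+d)$ has a negative derivative. Hence $(f_G/f_Q)'<0$. ∎

The proof of Theorem 1, and so of the Lundow–Markström conjecture, is complete.

## Appendix. The vertex-deletion inequality

The intermediate result for which [2] uses acyclic orientations is its Theorem 3. In our notation it says that every non-complete simple graph $G$ of order $n$ satisfies

$$
(t+n-1)\sum_{u}f_{G-u}>nf_G\qquad(t>0). \tag{4}
$$

We did not need (4), but the same method proves it. Set $f=1$ for the graph with no vertices. For a simple graph $G$ with root $v$, we claim that

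$$
D_G:=tf_{G-v}+\sum_{u\ne v}f_{G-u}-f_G\ \ge\ t\sum_{\substack{u\ne v\\ uv\notin E(G)}}f_{G-u-v}. \tag{5}
$$

Use induction on the number of edges. If $v$ is isolated, (5) is an equality by (F2). Otherwise take an edge $e=vw$, root $G-e$ and $G/e$ as in Section 3, and replace parallel edges of $G/e$ by single edges. Applying (F1) to $G$, and to each $G-u$ with $u\notin\{v,w\}$, gives

$$
D_G=D_{G-e}+D_{G/e}-tf_{G-v-w}.
$$

By induction, $D_{G/e}\ge0$, and $D_{G-e}$ is at least the right side of (5) plus $tf_{G-v-w}$. This proves (5).

Now sum (5) over all choices of the root. The left side becomes $(t+n-1)\sum_uf_{G-u}-nf_G$, and the right side is positive if $G$ is not complete. This gives (4). ∎
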